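\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Jarn\'ik-type relations on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group over $\Q$ whose rational and real ranks are both equal to $r\ge2$. A diagonal flow attaches $r$ uniform exponents of Diophantine approximation to each real point of a flag variety of $G$. We determine their joint spectrum for all Hermitian symmetric flag varieties, including quadrics, Lagrangian Grassmannians and the two exceptional varieties. For an arbitrary flow, we determine it in an explicit neighborhood of the origin. We then find all algebraic relations between these exponents: there is one exactly when $r=2$ and the flow is singular. Jarn\'ik's relation is the case $A_2$, and it has exactly two analogues, of types $B_2$ and $G_2$.
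\end{abstract}

\section{Introduction}

Let $\boldsymbol\theta\in\R^n$ be such that $1,\theta_1,\dots,\theta_n$ are linearly independent over $\Q$. For $0\le d\le n-1$, the exponent $\hat\omega_d(\boldsymbol\theta)$ of M.~Laurent \cite{Lau} measures the uniform approximation to $\boldsymbol\theta$ by rational affine subspaces of dimension $d$. The plane is exceptional for these exponents.

\begin{thm}[Jarn\'ik \cite{Jar}, Marnat \cite{Mar}]
If $n=2$, then
\begin{equation}\label{JR}\tag{$\ast$}
\hat\omega_0(\boldsymbol\theta)+\frac1{\hat\omega_1(\boldsymbol\theta)}=1 .
\end{equation}
If $n\ge3$, then $\hat\omega_0,\dots,\hat\omega_{n-1}$ satisfy no algebraic relation.
\end{thm}

A.~Marnat also proved that the inequalities of O.~German \cite{Ger} give all the values of the pair $(\hat\omega_0,\hat\omega_{n-1})$. Two questions arise. What are all the values of the whole family of uniform exponents? And in which problems of Diophantine approximation does a relation like \eqref{JR} hold? We study both on flag varieties. This setting, developed by N.~de Saxc\'e \cite{Sax}, contains systems of linear forms with or without weights, and intrinsic approximation on quadrics \cite{FKMS}.

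\medskip

In the whole paper, $G$ is a connected almost $\Q$-simple algebraic group whose $\Q$-rank and $\R$-rank are both equal to $r\ge2$. All split simple groups of rank at least two qualify. Let $\ga$ be the real Lie algebra of a maximal $\Q$-split torus. Its root system is irreducible. We denote by $W$ the Weyl group, by $\alpha_1,\dots,\alpha_r$ the simple roots, and by $\varpi_1,\dots,\varpi_r$ the basis dual to the coroots $\alpha_i^\vee$. For $Z\in\ga$, set
\[
a(Z)=\exp(-Z),\qquad \sigma_i(Z)=\max_{w\in W}\varpi_i(wZ),\qquad \Lambda_i=\operatorname{conv}(W\varpi_i).
\]
For each $i$, fix a $\Q$-representation $V_i$ of $G$ whose weights have convex hull $n_i\Lambda_i$ for some $n_i>0$ (see \cite[\S12]{BT}), a lattice $V_i(\Z)\subset V_i(\Q)$ and a norm. For $g\in G(\R)$, put
\[
L_i(g)=-\frac1{n_i}\log\min\{\|gv\| : v\in V_i(\Z),\ v\ne0\}.
\]

Fix a nonzero dominant $Y\in\ga$, and let $P$ be the parabolic subgroup attached to the roots $\beta$ with $\beta(Y)\ge0$. The \emph{uniform exponents} of $g$ are
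\[
\tau_i(g)=\liminf_{t\to+\infty}\frac{L_i(a(tY)g)}{t}\in[0,\varpi_i(Y)],\qquad 1\le i\le r .
\]
They depend only on the image of $g$ in the flag variety $P\backslash G$. We call $g$ \emph{degenerate} if, for every $i$, it sends some nonzero vector of $V_i(\Z)$ into the most contracted eigenspace of $a(Y)$. Degenerate points lie in a countable union of proper subvarieties. The \emph{spectrum} $\Sigma$ is the set of values of $\tau=(\tau_1,\dots,\tau_r)$ at non-degenerate points.

We describe $\Sigma$ by means of the polytope $\Pi=\operatorname{conv}(WY)$. Let $\cC$ be the cone of all $X\in\ga$ such that $Y-uX\in\Pi$ for some $u>0$. Put
\[
T_i(X)=\min_{u\ge0}\sigma_i(Y-uX),\qquad T=(T_1,\dots,T_r),
\]
\[
\cS=\bigl\{\min\bigl(T(X_1),\dots,T(X_r)\bigr) : X_1,\dots,X_r\in\cC\setminus\{0\}\bigr\}.
\]
Minima of vectors and inequalities between vectors are always understood coordinatewise. The set $\cS$ has a visual meaning. Consider the polytopes $K_i=\{\sigma_i\le1\}$, and look at $\tau_1K_1,\dots,\tau_rK_r$ from the vertex $Y$. Then $\tau\in\cS$ exactly when each of them is touched by a ray from $Y$ into $\Pi$ which meets the interior of none of them.

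Our first result is a transference theorem valid for every flow.

\begin{thm}\label{A}
We have $\Sigma\subset\cS$.
\end{thm}

The second one is the converse. We say that $Y$ is \emph{minuscule} if $\beta(Y)\in\{0,\pm1\}$ for every root $\beta$. Up to scaling, this means that $P$ has abelian unipotent radical, so that $P\backslash G$ is Hermitian symmetric. Set
\[
\rho_i=\min\{\sigma_i(Z): Z\in\partial\Pi\}>0,\qquad \rho=(\rho_1,\dots,\rho_r).
\]

\begin{thm}\label{B}
If $Y$ is minuscule, then $\Sigma=\cS$. For arbitrary $Y$, every $\tau\in\cS$ with $\tau\le\rho$ belongs to $\Sigma$. In both cases, each of these values is attained outside any given countable union of proper closed subvarieties of $G$.
\end{thm}

The last assertion shows that no stronger irrationality condition would remove any of these values. For minuscule $Y$, the spectrum is therefore semi-algebraic and closed under minimum. Both properties can fail for more general families of exponents \cite{RCR}.

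We can now list all Jarn\'ik-type relations. Recall that $Y$ is \emph{singular} if some root vanishes at $Y$.

\begin{thm}\label{C}
If $r\ge3$, or if $Y$ is not singular, then $\Sigma$ has nonempty interior, so that $\tau_1,\dots,\tau_r$ are algebraically independent.

Suppose that $r=2$ and that $Y$ is singular, say $\alpha_1(Y)=0$. Put $x=\tau_1/\varpi_1(Y)$ and $y=\tau_2/\varpi_2(Y)$. Then $\Sigma$ is the arc given by $0\le x\le1$ and
\[
y=\frac{x}{2+2x},\qquad y=\frac{x}{1+x},\qquad\text{or}\qquad y=\min\Bigl(\frac{3x}{2+2x},\frac{3x}{4-2x}\Bigr),
\]
according as $W$ has type $A_2$, $B_2$ or $G_2$.
\end{thm}

Here are three examples. In each of them $Y$ is minuscule.

\paragraph{Quadrics.} Take $G=\mathrm{SO}(x_0x_\infty-q(\boldsymbol x))$, where the form has more than $2r$ variables and Witt index $r$ over both $\Q$ and $\R$. Take $Y=\operatorname{diag}(1,0,\dots,0,-1)$, so that $P\backslash G$ is the quadric. The vectors $T(X)$ are given by
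\[
T_k=\frac{y_1+\dots+y_k}{1+y_k}\quad(k<r),\qquad T_r=\frac{y_1+\dots+y_{r-1}}2,
\]
with $y_1\ge\dots\ge y_{r-1}\ge0$ and $\sum y_k\le1$. In particular, the values of $(\tau_1,\tau_r)$ are described by an analogue of German's inequalities,
\[
0\le\frac{\tau_1}{1-\tau_1}\le2\tau_r\le\min\Bigl(1,\frac{(r-1)\tau_1}{1-\tau_1}\Bigr).
\]
For Witt index two this is an identity, whatever the dimension of the quadric.

\paragraph{Symmetric matrices.} Take $G=\mathrm{Sp}_{2r}$, $Y=\frac12\operatorname{diag}(I,-I)$ and $g=\left(\begin{smallmatrix}I&0\\ \Theta&I\end{smallmatrix}\right)$, with $\Theta$ symmetric and not rational. Then $2\tau_1=(\hat\omega-1)/(\hat\omega+1)$, where $\hat\omega=\hat\omega(\Theta)$ is the usual uniform exponent of the matrix. For $r=2$, the number $\hat\mu(\Theta)=2\tau_2$ is the supremum of the $\mu$ with the following property. For all large $H$, there is a nonzero polynomial $f=c\det+(\text{affine function})$ in the three entries, with integer coefficients, such that
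\[
|c|\le H^{2-\mu},\qquad \|\nabla f(\Theta)\|\le H^{-\mu},\qquad |f(\Theta)|\le H^{-2-\mu}.
\]
The relation of type $B_2$ then has the same shape as \eqref{JR}:
\[
\hat\mu(\Theta)+\frac1{\hat\omega(\Theta)}=1 .
\]

\paragraph{Projective space.} Take $G=\SL_{n+1}$ and $Y=\frac1{n+1}\operatorname{diag}(1,\dots,1,-n)$. By \cite{SS} and \cite[Proposition 3.1]{Roy2}, we have $\tau_k=\frac k{n+1}-\frac1{1+\hat\omega_{n-k}}$. The vectors $T(X)$ correspond to
\[
\hat\omega_{n-k}=\frac{y_k+\dots+y_n}{y_1+\dots+y_k},\qquad 0\le y_1\le\dots\le y_n=1 .
\]
For $n=2$, the relation of type $A_2$ is \eqref{JR}. Marnat \cite{Mar2} showed that \eqref{JR} disappears when weights are introduced. Theorem \ref{C} gives the reason: the flow is no longer singular.

\begin{rmq}
Outside the minuscule case and the singular case of rank two, we determine $\Sigma$ only in the box $\tau\le\rho$. Beyond it we have only the inclusion of Theorem \ref{A}.
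\end{rmq}

Section \ref{PGN} sets up the Parametric Geometry of Numbers that we need. Theorems \ref{A}, \ref{B} and \ref{C} are proved in sections \ref{SA}, \ref{SB} and \ref{SC}.

\section{Parametric Geometry of Numbers for $G$}\label{PGN}

For $\SL_n$, this theory is due to W.~M.~Schmidt and L.~Summerer \cite{SS} and D.~Roy \cite{Roy1}. It was extended to matrices in \cite{DFSU} and to general flows in \cite{Sol}. We do not use these results, and give direct arguments for $G$.

A family of elements of $G(\R)$ is \emph{bounded} if it is relatively compact. A family of elements $\gamma\in G(\Q)$ has \emph{bounded denominators} if there is an integer $D\ge1$ with $D\gamma^{\pm1}V_i(\Z)\subset V_i(\Z)$ for all $\gamma$ and $i$. The weight spaces of $V_i$ are rational. Hence, for bounded $b$ and for $\gamma$ with bounded denominators,
\begin{equation}\label{basic}
L_i(b\,a(Z)\gamma)=\sigma_i(Z)+O(1),\qquad L_i(a(Z)\,b\gamma)\le\sigma_i(Z)+O(1).
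\end{equation}

We freely use the following standard facts. We have $\Pi=\{Z:\sigma_i(Z)\le\varpi_i(Y)\text{ for all }i\}$. The face of $\Pi$ where a dominant linear form $\lambda$ is maximal has vertex set $W_\lambda Y$, where $W_\lambda$ is the stabilizer of $\lambda$. The edges of $\Pi$ at $Y$ are the $W_Y$-conjugates of the segments $[Y,s_\alpha Y]$, with $\alpha$ simple and $\alpha(Y)>0$. Likewise, the edges of $\Lambda_i$ are the $W$-conjugates of $[\varpi_i,\varpi_i-\alpha_i]$. Finally, linear programming duality gives
\begin{equation}\label{dual}
T_i(X)=\inf_{t>0}\frac{\sigma_i(tY-X)}t=\max\{\lambda(Y):\lambda\in\Lambda_i,\ \lambda(X)\le0\}.
\end{equation}

The next proposition is an analogue for $G$ of Davenport's lemma on successive minima \cite{Dav}. It is related to the fact that all orbits of a maximal split torus meet a fixed compact set \cite{TW}. It is the only place where we use the equality of the two ranks.

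\begin{prop}\label{dav}
There is a constant $c$ such that, for every $g\in G(\R)$, some $Z\in\ga$ satisfies
\[
L_i(g)\ge\sigma_i(Z)-c\qquad\text{and}\qquad L_i(a(H)g)\le\sigma_i(Z+H)+c
\]
for all $i$ and all $H\in\ga$.
\end{prop}

\begin{proof}
Let $P_0=MU_0$ be the standard minimal parabolic $\Q$-subgroup, where $M$ is the centralizer of $\ga$. Let $\Gamma$ be an arithmetic subgroup. By reduction theory \cite[\S13]{Bor}, we can write $g=k\,a(Z_0)\,o\,\gamma$, where $k\in G(\R)$ and $o\in P_0(\R)$ are bounded, $Z_0$ is dominant, and $\gamma\in F\Gamma$ for a fixed finite set $F\subset G(\Q)$. The element $o$ preserves the weight space of $n_i\varpi_i$, so $L_i(g)\ge\varpi_i(Z_0)-O(1)=\sigma_i(Z_0)-O(1)$.

Since the ranks agree, $P_0$ is also minimal over $\R$. By the Bruhat decomposition, the open sets $\dot w\,U_0^-(\R)P_0(\R)$ cover $G(\R)$, where $\dot w$ runs over representatives of $W$ and $U_0^-$ is opposite to $U_0$. So $k=\dot w\,u\,p$ with $u\in U_0^-(\R)$ and $p\in P_0(\R)$ bounded. Then
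\[
g=a(wZ_0)\cdot\dot w\cdot\bigl[a(-Z_0)\,u\,a(Z_0)\bigr]\cdot\bigl[a(-Z_0)\,p\,a(Z_0)\,o\bigr]\cdot\gamma .
\]
The first bracket is bounded because $Z_0$ is dominant. The second lies in $P_0(\R)$ and has bounded $M$-component. As $\Gamma\cap U_0$ is cocompact in $U_0(\R)$, it is a bounded element times an element of $\Gamma\cap U_0$. Thus $g=a(wZ_0)b\gamma'$, with $b$ bounded and $\gamma'$ of bounded denominators. Take $Z=wZ_0$ and apply \eqref{basic}.
\end{proof}

To construct points, we use the following substitute for Roy's systems. It is close to the Lakshmibai--Seshadri paths of \cite{Lit} and to the Hecke paths of \cite{KM}.

\begin{defn}
Let $l\ge0$, let $0<t_1\le\dots\le t_l$, and let $\beta_1,\dots,\beta_l$ be roots. Put $X_0=0$ and $X_k=X_{k-1}+\beta_k(t_kY-X_{k-1})\,\beta_k^\vee$. Suppose that
\[
\beta_k(Y)>0\quad\text{and}\quad\beta_k(t_kY-X_{k-1})>0\qquad(1\le k\le l).
\]
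The \emph{path} attached to these data is the map given by $Z(t)=tY-X_k$ for $t_k\le t<t_{k+1}$, where $t_0=0$ and $t_{l+1}=\infty$. Its \emph{final vector} is $X_l$. Its exponents are
\[
T_i(Z)=\min_{t>0}\frac{\sigma_i(Z(t))}t .
\]
\end{defn}

So $Z$ moves with velocity $Y$, and is reflected by $s_{\beta_k}$ at time $t_k$. The functions $\sigma_i(Z(t))$ are continuous, and $T(Z)$ depends continuously on $(t_1,\dots,t_l)$. The defining inequalities are open, so every path can be approximated by paths with distinct times. Multiplying all times by a constant, or applying an element of $W_Y$, gives another path with the same exponents.

\begin{lem}\label{comp}
Let $z,v\in\ga$, and let $\beta$ be a root with $\beta(z)\ge0$ and $\beta(v)\ge0$. Then $\sigma_i(z+u\,s_\beta v)\le\sigma_i(z+uv)$ for $u\ge0$, and the reverse inequality holds for $u\le0$. In particular, a path $Z$ with final vector $X$ satisfies $T(Z)\le T(X)$.
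\end{lem}

\begin{proof}
Both points lie on a line parallel to $\beta^\vee$, on which $\sigma_i$ is a convex and even function of $\beta$. It remains to compare $|\beta(z)-u\beta(v)|$ with $|\beta(z)+u\beta(v)|$. For a path, we get $\sigma_i(tY-X_{k-1})\le\sigma_i(tY-X_k)$ when $t\le t_k$. Hence $\sigma_i(Z(t))\le\sigma_i(tY-X)$ for all $t$.
\end{proof}

For each root $\beta$, the Jacobson--Morozov theorem gives a $\Q$-morphism $\phi_\beta:\SL_2\to G$ which sends $\operatorname{diag}(e^s,e^{-s})$ to $\exp(s\beta^\vee)$, and the upper and lower unipotent groups to one-parameter groups $u_\beta$, $u_{-\beta}$ tangent to the root spaces of $\beta$, $-\beta$. For an integer $N\ge1$, a computation in $\SL_2$ shows that
\begin{equation}\label{sl2}
u_{-\beta}(1/N)=u_\beta(N)\;a(-\log N\cdot\beta^\vee)\;\phi_\beta\begin{pmatrix}0&-1\\1&N\end{pmatrix}.
\end{equation}
The group $\phi_\beta(\SL_2(\Z))$ has bounded denominators. We call the elements of $P(\R)G(\Q)$ \emph{rational points}.

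\begin{prop}\label{real}
Let $Z$ be a path with distinct times. For large $Q$ there are rational points $h_Q$, tending to $1$ as $Q\to\infty$, such that
\[
a(tY)h_Q=b\;a\bigl(QZ(t/Q)\bigr)\,\gamma\qquad(t\ge0),
\]
where $b$ is bounded and $\gamma$ has bounded denominators, uniformly in $t$ and $Q$. If $l=1$ and $t_1=1$, we can take $h_Q=u_{-\beta_1}(1/N)$ with $N=\lceil e^{Q\beta_1(Y)}\rceil$.
\end{prop}

\begin{proof}
Let $U$ be the unipotent radical of $P$ and $U^-$ its opposite. Write $g^t=a(tY)g\,a(-tY)$. This conjugation contracts $U$ as $t$ increases, and contracts $U^-$ as $t$ decreases. Starting from $h_0=p_0=\gamma_0=1$, we construct elements
\[
h_k=p_k\,a(-QX_k)\,\gamma_k\in U^-(\R),\qquad p_k\in P(\R),
\]
such that $\gamma_k$ has bounded denominators, and $p_k^{Qt_k}$ and $(h_kh_{k-1}^{-1})^{Qt_k}$ are bounded.

Given $h_{k-1}$, put $s=Qt_k$, $\beta=\beta_k$ and $H=sY-QX_{k-1}$. Since $t_k>t_{k-1}$, we have $p_{k-1}^s=mn$, where $m$ is bounded and centralizes $Y$, and $n\in U(\R)$ tends to $1$. So
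\[
a(sY)h_{k-1}=mn\,a(H)\gamma_{k-1}.
\]
Let $N=\lceil e^{\beta(H)}\rceil$ and $\xi=e^{\beta(H)}/N$. Then $\xi\to1$, because $\beta(H)\to\infty$. The element $m\,u_{-\beta}(\xi)\,n^{-1}m^{-1}$ approaches a compact subset of $U^-(\R)$. The product map $P\times U^-\to G$ is an open embedding, so this element equals $pu$ with $p\in P(\R)$ and $u\in U^-(\R)$ bounded. Define $h_k$ by $a(sY)h_k=u\,a(sY)h_{k-1}$. By \eqref{sl2},
\begin{align*}
a(sY)h_k&=p^{-1}m\;a(H)\,u_{-\beta}(1/N)\,\gamma_{k-1}\\
&=p^{-1}m\,u_\beta(1/\xi)\,a(\log\xi\cdot\beta^\vee)\cdot a(s_\beta H)\,\gamma_k ,
\end{align*}
with $\gamma_k\in\phi_\beta(\SL_2(\Z))\gamma_{k-1}$. The factor in front of $a(s_\beta H)$ is bounded and lies in $P(\R)$, and $s_\beta H=sY-QX_k$. This completes the induction.

Take $h_Q=h_l$. For $Qt_k\le t<Qt_{k+1}$, we have $a(tY)h_l=(h_lh_k^{-1})^t\,p_k^t\,a(tY-QX_k)\gamma_k$, and the first two factors are bounded. Finally $h_l^{Qt_1}$ is bounded, so $h_l\to1$.
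\end{proof}

We now concatenate paths at rapidly growing scales, as in Khintchine's construction of singular vectors \cite{Khi} and its generalization by B.~Weiss \cite{Wei}. For a simple root $\alpha$ with $\alpha(Y)>0$, let $E_\alpha$ be the path with the single reflection $s_\alpha$ at time $1$. The point $E_\alpha(t)/t$ stays on the edge $[Y,s_\alpha Y]$ of $\Pi$.

\begin{prop}\label{glue}
Let $Z_1,\dots,Z_r$ be paths and let $\tau=\min_kT(Z_k)$. Suppose that $\tau\le T(E_\alpha)$ for all $\alpha$ as above. Let $\mathcal V_1,\mathcal V_2,\dots$ be proper closed subvarieties of $G$. Then $\tau(g)=\tau$ for some $g\in G(\R)$ outside all the $\mathcal V_n$.
\end{prop}

\begin{proof}
Call a rational point $g$ \emph{$(\eps,s)$-good} if
\begin{equation}\label{low}
L_i(a(tY)g)>(\tau_i-\eps)t\qquad(1\le i\le r)
\end{equation}
for all $t\ge s$. By \eqref{basic}, a rational point satisfies $L_i(a(tY)g)=t\varpi_i(Y)+O(1)$. So for each $\eps>0$, it is $(\eps,s)$-good when $s$ is large.

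\emph{Adding a path.} Let $g=p\gamma$ be $(\eps,s)$-good, with $p\in P(\R)$ and $\gamma\in G(\Q)$. Let $Z$ be a path with distinct times such that $T_i(Z)>\tau_i-\eps$ for all $i$. The points $g_Q=p\,h_Q\gamma$ are rational, tend to $g$, and satisfy
\begin{equation}\label{follow}
L_i(a(tY)g_Q)=Q\,\sigma_i(Z(t/Q))+O(1)
\end{equation}
uniformly in $t\ge0$ and $Q$. Hence \eqref{low} holds for $g_Q$ when $t\ge s'$, with $s'$ independent of $Q$. For large $Q$ it also holds on $[s,s']$, by continuity. So $g_Q$ is $(\eps,s)$-good for large $Q$.

\emph{Leaving a subvariety.} Let $\Omega$ be an open set containing an $(\eps,s)$-good point. Let $R$ be the set of $\gamma\in G(\Q)$ such that $P(\R)\gamma\cap\Omega$ contains such a point. Then $P(\Q)R=R$. By the previous step with $Z=E_\alpha$, for each $\gamma\in R$ we have $u_{-\alpha}(1/N)\gamma\in R$ for all large $N$. As $P(\Q)$ is Zariski dense in $P$, the Zariski closure of $R$ is stable under $P$ and under the groups $u_{-\alpha}$. These generate $G$, since no proper parabolic $\Q$-subgroup contains them all. So $R$ is Zariski dense. Moreover, the good points of a coset $P(\R)\gamma$ form an open subset of it. Thus the $(\eps,s)$-good points of $\Omega$ are Zariski dense in $G$.

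\emph{Conclusion.} We construct numbers $s_n\ge n$ and relatively compact open sets $\Omega_n$ containing a $(1/n,s_n)$-good point, starting with a neighborhood of $1$. Given $\Omega_n$, add in turn close approximations of $Z_1,\dots,Z_r$ with distinct times. By \eqref{follow}, we obtain a $(1/n,s_n)$-good point $g\in\Omega_n$ satisfying the open condition
\begin{equation}\label{up}
\text{for each $i$, there is $t\ge s_n$ with }L_i(a(tY)g)<(\tau_i+1/n)t .
\end{equation}
By the second step, we may assume that $g\notin\mathcal V_n$. Choose $s_{n+1}\ge s_n+1$ such that $g$ is $(1/(n+1),s_{n+1})$-good. Then choose a neighborhood $\Omega_{n+1}$ of $g$, with closure in $\Omega_n\setminus\mathcal V_n$, on which \eqref{up} holds, and on which \eqref{low} holds for $\eps=1/n$ and $s_n\le t\le s_{n+1}$. Any point of $\bigcap_n\Omega_n$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{SA}

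Let $g$ be non-degenerate and let $\tau=\tau(g)$. For $s\ge0$, apply Proposition \ref{dav} to $a(sY)g$, and write the resulting vector as $sY-X_s$. For all $i$ and $t$, we have
\begin{equation}\label{tang}
L_i(a(sY)g)\ge\sigma_i(sY-X_s)-c,\qquad L_i(a(tY)g)\le\sigma_i(tY-X_s)+c .
\end{equation}
By \eqref{basic}, $L_i(a(sY)g)\le s\varpi_i(Y)+O(1)$. As all $\varpi_i(Y)$ are positive, there is $c'>0$ with $sY-X_s\in(s+c')\Pi$. In particular, $X_s=O(s+1)$ and $X_s+c'Y\in\cC$.

The vectors $X_s$ are unbounded. Otherwise, \eqref{tang} gives nonzero $v_s\in V_i(\Z)$ with $\|a(sY)gv_s\|\ll e^{-sn_i\varpi_i(Y)}$. The right-hand side is the smallest eigenvalue of $a(sY)$, so the $v_s$ are bounded. One vector $v$ then occurs for arbitrarily large $s$, and $gv$ lies in the most contracted eigenspace. This holds for every $i$, so $g$ is degenerate, a contradiction.

Let $\mathcal X$ be the set of limits of $X_s/|X_s|$ along sequences with $|X_s|\to\infty$. It is a nonempty subset of $\cC\setminus\{0\}$. Take $t=t'|X_s|$ in \eqref{tang}, with $t'>0$ fixed. In the limit, $\tau_i\le\sigma_i(t'Y-X)/t'$. Hence
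\[
\tau\le T(X)\qquad\text{for all }X\in\mathcal X .
\]

It remains to find, for each $i$, some $X\in\mathcal X$ with $T_i(X)\le\tau_i$. If $\tau_i=\varpi_i(Y)$, any $X$ will do. Otherwise, let $s\to\infty$ along a sequence such that $L_i(a(sY)g)/s\to\tau_i$ and $X_s/s$ has a limit $X'$. By \eqref{tang}, $\sigma_i(Y-X')=\tau_i<\sigma_i(Y)$. So $X'\ne0$, and $X=X'/|X'|$ is as required. \qed

\section{Proof of Theorem \ref{B}}\label{SB}

We must reach a prescribed final vector along a path which does not lower the exponents on the way.

\begin{prop}\label{reach}
Let $X\in\ga$ satisfy $Y-X\in\Pi$. There is a path $Z$ with final vector $X$ and with all its times at most $1$, such that $T(Z)\ge\min(T(X),\rho)$. If $Y$ is minuscule, we can require $T(Z)\ge T(X)$.
\end{prop}

We first deduce Theorem \ref{B}. Let $\tau=\min_kT(X_k)\in\cS$, and suppose that $Y$ is minuscule or that $\tau\le\rho$. After scaling the $X_k$, Proposition \ref{reach} and Lemma \ref{comp} give paths $Z_k$ with $\tau\le T(Z_k)\le T(X_k)$. So $\tau=\min_kT(Z_k)$.

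We check that $\tau\le T(E_\alpha)$. If $\tau\le\rho$, this holds because the edges of $\Pi$ lie in $\partial\Pi$. If $Y$ is minuscule, only one simple root $\alpha$ has $\alpha(Y)>0$, and $\cC$ is generated by $W_Y\alpha^\vee$. A linear form which is nonpositive at $X_1$ is nonpositive at one of these generators. So \eqref{dual} gives $T(X_1)\le T(\alpha^\vee)\le T(E_\alpha)$. Now apply Proposition \ref{glue}, including among the $\mathcal V_n$ subvarieties which cover the degenerate points.

\medskip

The rest of this section proves Proposition \ref{reach}. For $p\in\ga$ dominant and $v\in WY$, put
\[
\ell_{p,v}(t)=p+(t-1)v,\qquad T_i(p,v)=\inf_{t>0}\frac{\sigma_i(\ell_{p,v}(t))}t .
\]
If $v=wY$, then $\ell_{p,v}(t)=w(tY-X)$ with $X=Y-w^{-1}p$. Thus $T(p,v)=T(X)$, and \eqref{dual} reads
\begin{equation}\label{dual2}
T_i(p,v)=\max\{\lambda(v):\lambda\in\Lambda_i,\ \lambda(v)\le\lambda(p)\}.
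\end{equation}
A path \emph{ends at} $(p,v)$ if its times are at most $1$ and it agrees on $[1,\infty)$ with a $W$-conjugate of $\ell_{p,v}$. We write $v'\to v$ if $v=s_\alpha v'$ for a simple root $\alpha$ with $\alpha(v')>0$.

\begin{lem}\label{step}
If a path ends at $(p,v')$ and $v'\to v$, then some path which agrees with it on $[0,1)$ ends at $(p,v)$.
\end{lem}

\begin{proof}
Let the path equal $w\ell_{p,v'}$ on $[1,\infty)$, so that $wv'=Y$. If $\alpha(p)=0$, then $\ell_{p,v'}=s_\alpha\ell_{p,v}$ and we keep the same path. Otherwise, the root $w\alpha$ is positive at $Y$ and at $wp$. Adding its reflection at time $1$ gives the line $ws_\alpha\ell_{p,v}$.
\end{proof}

In the next two lemmas, $Y$ is minuscule. Fix a $W$-invariant inner product. It is classical that $WY$ is the set of shortest vectors in $Y+\sum_i\Z\alpha_i^\vee$.

\begin{lem}\label{join}
Let $v,v''\in WY$. Write $v''-v=R-R'$, where $R$ and $R'$ are nonnegative combinations of simple coroots with disjoint supports $J$ and $J'$. Then $\alpha_j\perp\alpha_{j'}$ for $j\in J$ and $j'\in J'$. Moreover,
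\[
v\vee v'':=v+R=v''+R'
\]
belongs to $WY$. There is a chain $v\vee v''\to\dots\to v$ using only simple roots indexed by $J$, and a chain $v\vee v''\to\dots\to v''$ using only simple roots indexed by $J'$.
\end{lem}

\begin{proof}
We have $|v+R|^2+|v-R'|^2=|v|^2+|v''|^2+2\langle R,R'\rangle$, and distinct simple coroots have nonpositive inner product. By minimality of $|v|=|v''|$, we get the orthogonality and $v+R\in WY$. If $R\ne0$, then $2\langle v,R\rangle=-|R|^2<0$, so $\alpha_j(v)=-1$ for some $j\in J$. Then $v+\alpha_j^\vee\to v$, and we iterate. The same argument applies to $v''$.
\end{proof}

In particular, two elements of $WY$ at which $\varpi_i$ takes the same value are conjugate under the stabilizer of $\varpi_i$. Equivalently, for $v\in WY$,
\begin{equation}\label{trans}
\mu,\mu'\in W\varpi_i\ \text{ and }\ \mu(v)=\mu'(v)\quad\Longrightarrow\quad\mu\in W_v\,\mu' .
\end{equation}

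\begin{lem}\label{key}
Let $W'\subset W$ be generated by simple reflections, let $w'_0$ be its longest element, and let $v''=w'_0Y$. Let $p\in F=\operatorname{conv}(W'Y)$ be dominant, let $v\in WY$, and let $v'=v\vee v''$. Then $v'$ is a vertex of $F$, and $T(p,v')\ge T(p,v)$.
\end{lem}

\begin{proof}
The set $F$ is the face of $\Pi$ where a dominant form is maximal. This form is at least as large at $v'=v''+R'$ as at $v''$, so $v'\in F$. Fix $i$ and put $\eta=T_i(p,v)$. Note that $\eta\le\varpi_i(p)$. There are three cases.

\emph{Case 1: $\eta\le\varpi_i(v'')$.} The point $z=\ell_{p,v'}(t)/t$ lies in the affine span of $F$. So the average of $W'z$ equals the average of $W'Y$. The minimum of $\varpi_i$ on $W'Y$ is attained at $v''$. Therefore $\sigma_i(z)\ge\varpi_i(v'')\ge\eta$.

\emph{Case 2: $\eta\ge\varpi_i(v')$.} For $t\le1$, we have $\varpi_i(\ell_{p,v'}(t))\ge\eta-(1-t)\eta=t\eta$. For $t\ge1$, Lemma \ref{comp} applied along the chain $v'\to\dots\to v$ gives $\sigma_i(\ell_{p,v'}(t))\ge\sigma_i(\ell_{p,v}(t))\ge t\eta$.

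\emph{Case 3: $\varpi_i(v'')<\eta<\varpi_i(v')$.} Here $i\in J'$. By \eqref{dual2}, some $\lambda\in\Lambda_i$ has $\lambda(v)=\eta\le\lambda(p)$. The function $\mu\mapsto\mu(v)$ takes values in $\varpi_i(Y)+\Z$ at the vertices of $\Lambda_i$, and varies by at most $1$ along an edge. So no edge crosses a level in $\varpi_i(Y)+\Z$ strictly. It follows that $\lambda$ is a convex combination of vertices $\mu\in W\varpi_i$ with
\[
\varpi_i(v'')\le\mu(v)\le\varpi_i(v').
\]
We claim that for each such $\mu$ there is $\mu'\in W\varpi_i$ with $\mu'(v')=\mu(v)$ and $\mu'(p)\ge\mu(p)$. The same convex combination of the $\mu'$ then shows that $T_i(p,v')\ge\eta$, by \eqref{dual2}.

Let $W_{J'}$ be generated by the simple reflections indexed by $J'$. Along the chain $v'\to\dots\to v''$, the form $\varpi_i$ decreases by steps $0$ or $1$. Hence some $\mu'\in W_{J'}\varpi_i$ satisfies $\mu'(v')=\mu(v)$. Choose such a $\mu'$ maximal for the dominance order. By the orthogonality in Lemma \ref{join}, all elements of $W_{J'}\varpi_i$ vanish at $R$, so they take the same value at $v$ and at $v'$. Thus $\mu\in W_v\mu'$, by \eqref{trans}.

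Suppose that a positive root $\delta$ has $\delta(v)=0$ and $\mu'(\delta^\vee)<0$. Then $\mu'<s_\delta\mu'\le\varpi_i$ in the dominance order, so $\delta$ is supported on $J'$. Then $s_\delta\mu'$ lies in $W_{J'}\varpi_i$ and takes the value $\mu(v)$ at $v$, hence at $v'$. This contradicts maximality. So $\mu'$ is the dominant element of its $W_v$-orbit, and $\mu'-\mu$ is a nonnegative combination of positive roots. As $p$ is dominant, $\mu'(p)\ge\mu(p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reach}]
We use induction on the dimension $d(X)$ of the smallest face of $\Pi$ containing $[Y,Y-X]$. If $X=0$, take the path without reflection. Otherwise, by rescaling times, we may assume that $Y-uX\notin\Pi$ for $u>1$. Choose $w\in W$ such that $p=w(Y-X)$ is dominant, and put $v=wY$. The smallest face $F$ of $\Pi$ containing $p$ has dimension less than $d(X)$.

Let $\lambda$ be a linear form whose maximum on $\Pi$ is attained exactly on $F$. By averaging, we may assume that $\lambda$ is invariant under $W_p$. For a simple root $\alpha$, we then have $\lambda(\alpha^\vee)=0$ if $\alpha(p)=0$. If $\alpha(p)>0$, the inequality $\lambda(s_\alpha p)\le\lambda(p)$ gives $\lambda(\alpha^\vee)\ge0$. So $\lambda$ is dominant, and $F=\operatorname{conv}(W_\lambda Y)$.

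If $Y$ is minuscule, let $v'$ be the vertex of $F$ given by Lemma \ref{key}. Otherwise, let $v'=Y$. In both cases there is a chain $v'\to\dots\to v$. Write $v'=w'Y$ and $X'=Y-w'^{-1}p$. Then $d(X')\le\dim F$, so the induction hypothesis gives a path $Z'$ with final vector $X'$. It ends at $(p,v')$. By Lemma \ref{step}, we turn it into a path $Z$ which ends at $(p,v)$. After applying an element of $W_Y$, the final vector of $Z$ is $X$. By construction,
\[
T(Z)\ge\min\bigl(T(Z'),T(X)\bigr).
\]
If $Y$ is minuscule, then $T(Z')\ge T(p,v')\ge T(p,v)=T(X)$. In the other case, $\ell_{p,v'}(t)/t$ lies in the affine span of the proper face $F$, hence outside the interior of $\Pi$. So $T(X')\ge\rho$, and $T(Z')\ge\rho$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{SC}

We begin with a formula for $T$ near the point $Y$, which is interior to $\cC$. Note that $T_i(X)\le\sigma_i(Y-X)$, and that $T_i(X)>0$ if $X\notin\R Y$. Choose an open ball $B\subset\cC$ around $Y$ so small that, for $X\in B$:
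\begin{itemize}
\item $T_i(X)$ is less than $\rho_i$ and less than every positive value $\mu(Y)$ with $\mu\in W\varpi_i$;
\item $\beta(X)\beta(Y)>0$ for every root $\beta$ with $\beta(Y)\ne0$.
\end{itemize}
Let $X\in B\setminus\R Y$. The maximum in \eqref{dual} is attained at a vertex $\lambda_i$ of the polytope $\Lambda_i\cap\{\lambda(X)\le0\}$. By the choice of $B$, it is not a vertex of $\Lambda_i$. So it is the point where an edge of $\Lambda_i$ crosses the hyperplane $\lambda(X)=0$:
\[
\lambda_i=\mu_i-\theta_i\beta_i,\qquad(\mu_i,\beta_i)\in W\cdot(\varpi_i,\alpha_i),\qquad\theta_i=\frac{\mu_i(X)}{\beta_i(X)}\in\Bigl(0,\frac12\Bigr].
\]
Therefore
\begin{equation}\label{form}
T_i(X)=\lambda_i(Y)=\mu_i(Y)-u_i\,\mu_i(X),\qquad u_i=\frac{\beta_i(Y)}{\beta_i(X)} .
\end{equation}
Since $T_i(X)\ne\mu_i(Y)$, we have $\beta_i(Y)\ne0$ and $u_i>0$. There are finitely many choices for the pairs $(\mu_i,\beta_i)$, each valid on a semi-algebraic set of $X$. On an open set where one choice is valid, differentiation gives
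\begin{equation}\label{diff}
dT_i=-u_i\lambda_i\ne0 .
\end{equation}

To prove that $\Sigma$ has nonempty interior, it is enough to find $X_1,\dots,X_r$, each in such an open set, with
\begin{equation}\label{priv}
T_i(X_i)<T_i(X_k)\qquad\text{for }k\ne i .
\end{equation}
Indeed, for $X'_k$ close to $X_k$, we then have $\min_kT(X'_k)=(T_1(X'_1),\dots,T_r(X'_r))$. These vectors fill an open set by \eqref{diff}, and they belong to $\Sigma$ by Theorem \ref{B}.

\paragraph{Rank at least three.} Choose $X$ in an open set as above, with all $\theta_i<1/2$. The form $\lambda_i$ is $W$-conjugate to
\[
(1-2\theta_i)\varpi_i+\theta_i\sum_{k\ne i}|\alpha_i(\alpha_k^\vee)|\,\varpi_k .
\]
This form is dominant, and its support consists of the node $i$ and its neighbors in the Dynkin diagram. In a tree with at least three nodes, that set determines $i$. Hence the forms $e_i=\lambda_i/\lambda_i(Y)$ are pairwise distinct.

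Identify $\ga$ with its dual by the inner product, and put $H_k=e_k-\frac12|e_k|^2Y$. As $e_i(Y)=1$,
\[
e_i(H_k)=\tfrac12|e_i|^2-\tfrac12|e_i-e_k|^2 .
\]
For fixed $i$, this is largest exactly when $k=i$. By \eqref{diff}, the points $X_k=X+\eps H_k$ satisfy \eqref{priv} for small $\eps>0$.

\paragraph{Rank two, $Y$ not singular.} Write $|W|=2m$, with $m\in\{3,4,6\}$. Each $K_i$ is a regular $m$-gon with symmetry group $W$, whose vertices are conjugate to a point of the wall $\alpha_i=0$ of the dominant chamber.

Let $H\ne0$ be orthogonal to $Y$, and let $X=Y\pm\eps H$. For each sign, one choice of the $(\mu_i,\beta_i)$ is valid for all small $\eps>0$, and hence on an open set, since $T$ depends only on the direction of $X$. By \eqref{form}, $Y-u_iX=T_i(X)\,v_i^\pm$, where $v_i^\pm$ is the vertex of $K_i$ defined by $\beta_i=0$ and $\mu_i=1$. The vectors $v_1^\pm$, $v_2^\pm$ lie on different rays and strictly on the same side of $\R Y$, so they form a basis. Write $Y=a_1^\pm v_1^\pm+a_2^\pm v_2^\pm$. No coefficient vanishes, because $Y$ is not singular. The points $Y$, $T_1v_1^\pm$ and $T_2v_2^\pm$ are collinear, so
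\begin{equation}\label{sides}
\frac{a_1^\pm}{T_1(X)}+\frac{a_2^\pm}{T_2(X)}=1 .
\end{equation}

Suppose that $(a_1^+,a_2^+)=(a_1^-,a_2^-)$. Since $|v_i^+|=|v_i^-|$, expanding $|Y|^2$ gives $\langle v_1^+,v_2^+\rangle=\langle v_1^-,v_2^-\rangle$. So the linear map $v_i^+\mapsto v_i^-$ is an isometry. It fixes $Y$ and is not the identity. It sends a vertex of $K_1$ to a vertex of $K_1$, so it preserves $K_1$ and belongs to $W$. This is impossible, as $Y$ is not singular.

The two relations \eqref{sides} are therefore different. On each side, $T_1$ takes all small positive values. So we can choose $X_1$ and $X_2$, one on each side, with $T_1(X_1)=T_1(X_2)$ and $T_2(X_2)<T_2(X_1)$. A small change of $X_1$ lowers $T_1(X_1)$ and gives \eqref{priv}.

\paragraph{Rank two, $Y$ singular.} Choose Euclidean coordinates $(z_1,z_2)$ with $Y=(1,0)$. Then $\Pi$ is a regular $m$-gon. Since $\alpha_1(Y)=0$, the polygon $\tau_1K_1$ has circumradius $x$ and vertices at the angles $2k\pi/m$. The polygon $\tau_2K_2$ has circumradius $y/\cos(\pi/m)$ and vertices at the angles $(2k+1)\pi/m$.

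The reflection in $\R Y$ belongs to $W$. Up to this reflection, a ray from $Y$ into $\Pi$ either passes through $0$, in which case $T=0$, or lies on a line $z_1+cz_2=1$ with $c\ge\tan(\pi/m)$. This line supports the two polygons when
\[
\frac1x=\max_k\Bigl(\cos\frac{2k\pi}m+c\sin\frac{2k\pi}m\Bigr),\qquad
\frac{\cos(\pi/m)}y=\max_k\Bigl(\cos\frac{(2k+1)\pi}m+c\sin\frac{(2k+1)\pi}m\Bigr).
\]
Explicitly:
\[
\begin{array}{c|c|c}
m&1/x&1/y\\ \hline
3&(c\sqrt3-1)/2&1+c\sqrt3\\
4&c&1+c\\
6&(1+c\sqrt3)/2&\max\bigl(1+c/\sqrt3,\ 2c/\sqrt3\bigr)
\end{array}
\]
Eliminating $c$ shows that the vectors $T(X)$ form the arc in the statement. This arc is increasing, hence closed under minimum, so it equals $\cS$. Its upper endpoint corresponds to a line containing an edge of $\Pi$. All edges of $\Pi$ are conjugate, so this endpoint is at most $\rho$. Theorems \ref{A} and \ref{B} now give $\Sigma=\cS$. \qed

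\end{document}
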